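\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}

\swapnumbers
\renewcommand{\thepart}{\Roman{part}}
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rec}{rec}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\ent}{\mathsf{ent}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Evasive functions over larger alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function of $n$ variables is evasive when every deterministic algorithm reads all the variables in the worst case. Kothari proved that an evasive function of $n$ bits requires $\Omega(n^{0.5148})$ randomized queries and asked for the true minimum, the best known example being the NAND tree, of exponent $0.7537\ldots$. This question is studied for total functions over a fixed finite alphabet. It is proved that, for every large enough alphabet, the least zero-error randomized complexity of an evasive function is $\sqrt n$ and its least quantum complexity is $n^{1/4}$, up to polylogarithmic factors. Six letters already suffice to beat the NAND tree. The proof turns a partial evasive function into a total one by adding one bit to each letter. The case of two letters remains open.
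\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\subsection*{Presentation}

Let $\Sigma$ be a finite alphabet. A total function $f:\Sigma^n\to\{0,1\}$ is \textit{evasive} if its deterministic query complexity $D(f)$ is equal to $n$. The purpose of this paper is to measure how much randomness and quantum queries can help for such a function.

The classical example is the balanced binary NAND tree. It is evasive, and its randomized complexity is $\Theta(n^\beta)$ with $\beta=\log_2((1+\sqrt{33})/4)=0.7537\ldots$ \cite{SW,Santha}. Saks and Wigderson conjectured that no function has a larger gap between deterministic and zero-error complexity. This was refuted in \cite{ABB} with variants of the pointer function of \cite{GPW}, which give a nearly quadratic gap for zero-error algorithms and a nearly quartic gap for quantum algorithms. See \cite{AIK} for recent refinements. However, the adversary arguments for these functions give up well before the last variable is read.

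The last variables do matter. Kothari proved that every evasive function of $n$ bits has randomized complexity $\Omega(n^{0.5148})$ \cite[Theorem~3]{Kothari}, and deduced the first subcubic bound on deterministic complexity in terms of randomized complexity. He asks what the minimum randomized complexity of an evasive function is, and records that the NAND tree is still the best upper bound \cite[Section~2]{Kothari}. We know of no better example over a larger alphabet, and of no evasive function with quantum complexity $o(\sqrt n)$ over any alphabet.

We answer the zero-error and the quantum versions of this question, up to polylogarithmic factors, for all large enough fixed alphabets. The complexities $R_0$ and $Q$ are recalled below.

\begin{thmN} (Proposition~\ref{lower} and Corollary~\ref{large})
Let $\Sigma$ be a fixed alphabet. Every evasive function $f:\Sigma^n\to\{0,1\}$ satisfies $R_0(f)\geq\sqrt n$ and $Q(f)=\Omega(n^{1/4})$. If $|\Sigma|\geq 2^{257}$, then for all $n$ there is a total evasive function $f_n:\Sigma^n\to\{0,1\}$ with
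\[R_0(f_n)\leq \sqrt n\,(\log n)^{O(1)}.\]
If $|\Sigma|\geq 2^{2^{20}+1}$, then one can require in addition that $Q(f_n)\leq n^{1/4}(\log n)^{O(1)}$.
\end{thmN}

In particular, \cite[Theorem~3]{Kothari} does not extend to all fixed alphabets, even for total functions and zero-error algorithms. A weaker improvement holds with very few letters.

\begin{thmN} (Corollary~\ref{six})
If $|\Sigma|\geq 6$, then for all $n$ there is a total evasive function $f_n:\Sigma^n\to\{0,1\}$ with $R_0(f_n)=O(n^{0.679})$.
\end{thmN}

The proof has two steps. An adversary with many letters can leave hints in its answers, and these hints lead a randomized algorithm quickly to the variable queried last. This gives only a partial function, because the algorithm is fast only on inputs whose hints are sincere. The second step makes the function total. The coins of the algorithm are replaced by a seed written in the input, and the algorithm is cut off after a fixed number of queries. An opponent who learns the seed can defeat it. The seed is therefore hidden in a pointer function, and the adversary chooses it only after many of the blocks on which it will be used are almost completely read. The blocks that are still far from being read host the next seed, and so on.

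Several ingredients come from earlier work. The search for the last variable of an adversarial order is the game of Gilmer, Kouck\'y and Saks \cite{GKS}, in which error-correcting codes were used to absorb the last bit \cite{GKS,Szegedy}. Lemma~\ref{code} is a form of coding for a memory with stuck cells \cite{KT}. Lemma~\ref{seeds} is Newman's sampling argument \cite{Newman}. The table used in each stage of Section~\ref{selection}, with its adversary and its two algorithms, is adapted from the function with back pointers of \cite{ABB}. What is added here is the chaining of such tables until the last variable, and their use as a source of seeds.

\subsection*{Future works}

The question of \cite{Kothari} is stated for two letters, and \textit{this case is not settled here}: the exponents $0.5148$ and $0.7537\ldots$ are unchanged. For bounded-error randomized algorithms over large alphabets, our upper bound $n^{1/2+o(1)}$ is not known to be optimal, and any polynomial improvement would give a superquadratic gap between deterministic and randomized complexity. We also do not know the least alphabet for which the zero-error exponent is $1/2$.

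\subsection*{Outline of the paper}

Part~\ref{partial} studies the search for the last variable.

Section~\ref{controllable} introduces a version of evasiveness for maps with several outputs, which is stable under composition, and proves the lower bounds.

Section~\ref{gadgets} builds the partial functions, in Proposition~\ref{three} and Proposition~\ref{subsets}.

Part~\ref{total} makes these functions total.

Section~\ref{selection} constructs the function which hides the seeds.

Section~\ref{level} uses it to build, in Proposition~\ref{onelevel}, a total map which divides the number of variables by a large factor.

Section~\ref{main} composes these maps and concludes with Theorem~\ref{transfer}.

\subsection*{Prerequisites and notations}

We refer to \cite{BdW} for query complexity. A query returns one letter. $R_0(f)$ is the least worst-case expected number of queries of a randomized algorithm which never errs, and $Q(f)$ is the quantum query complexity with error at most $1/3$. We write $[m]=\{1,\dots,m\}$ and $H_m=1+1/2+\dots+1/m\leq 1+\ln m$. Implicit constants may depend on the alphabet.

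The following standard facts are used for the quantum bounds only.
\begin{enumerate}[label=(Q\arabic*)]
\item If a procedure makes $T$ queries and succeeds with probability at least $p$, then $O(T/\sqrt p)$ queries produce, with probability at least $1/2$, a sample of its output conditioned on success; otherwise a failure is reported \cite{BHMT}.
\item For $\theta>0$, $O(\theta^{-1/2})$ membership tests distinguish, with error at most $1/3$, a subset of density at most $\theta$ from a subset of density at least $2\theta$ \cite{BHMT}.
\item With error at most $1/3$, $O(\sqrt w)$ membership tests find the least element of a subset of $[w]$, or find that it is empty \cite{DH}.
\item Every total function $f$ of bits satisfies $D(f)=O(Q(f)^4)$ \cite{ABKRT}.
\end{enumerate}
The error probabilities in (Q1)--(Q3) are reduced to $n^{-10}$ by $O(\log n)$ repetitions.

\subsection*{Warnings}

Encoding letters by blocks of bits does not preserve evasiveness. There is therefore no conflict with \cite{Kothari}. No attempt is made to optimize the alphabets or the powers of $\log n$.

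\part{Searching for the last variable}
\label{partial}

\section{Controllable maps}
\label{controllable}

\begin{defn}\label{run}
Let $A$ and $B$ be finite sets and let $\pi:I\to U$ be a surjection of finite sets, whose fibers are called \textit{blocks}. In a \textit{run}, an opponent names the elements of $I$ one at a time, in any order. When it names the last element of a block $\pi^{-1}(u)$, it also announces a \textit{target} $y_u\in B$. After each move, a defender assigns a letter of $A$ to the element just named. The run produces $x\in A^I$ and $y\in B^U$. A map $F:A^I\to B^U$ is \textit{controllable} (along $\pi$) if the defender has a strategy such that $F(x)=y$ in every run.
\end{defn}

\begin{prop}\label{compose}
Composites and cartesian products of controllable maps are controllable. A surjection $A\to B$ and the parity map $\{0,1\}^r\to\{0,1\}$ are controllable. A controllable map $f:\Sigma^n\to\{0,1\}$ is evasive.
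\end{prop}

\begin{proof}
Consider a composite $G\circ F$. The defender plays the strategy for $F$. When the block of $F$ indexed by $u$ is finished, a target is needed for it. The defender obtains it by naming $u$ in a run for $G$. The element $u$ finishes a block of $G$ exactly when the current move finishes a block of the composite, and the announced target is then passed on. For a product, the strategies are played side by side. For a surjection or for parity, the last letter is chosen according to the target.

Let $f$ be controllable and consider a decision tree of depth less than $n$. Answer its queries by the strategy, and then name the remaining variables in any order. The two possible targets give two inputs which reach the same leaf and on which $f$ differs. Thus the tree does not compute $f$.
\end{proof}

The following lower bounds are well known.

\begin{prop}\label{lower}
Every evasive function $f:\Sigma^n\to\{0,1\}$ satisfies $R_0(f)\geq\sqrt n$ and $Q(f)=\Omega(n^{1/4})$.
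\end{prop}

\begin{proof}
Let $C=\lfloor R_0(f)\rfloor$. On every input, some execution of an optimal zero-error algorithm makes at most $C$ queries, and the letters it reads form a certificate. Repeat $C$ times the following step: if some $1$-certificate of size at most $C$ is consistent with the known letters, query its variables. Suppose that the input has value $0$, and fix a $0$-certificate of size at most $C$ for it. Each chosen $1$-certificate conflicts with it on a variable which was not yet known. Hence no consistent $1$-certificate remains after the $C$ steps. If the input has value $1$, one does remain. We obtain $n=D(f)\leq C^2$.

Choose a surjection $\{0,1\}^b\to\Sigma$ and let $\tilde f$ be the induced function of $bn$ bits. One has $D(\tilde f)\geq D(f)=n$ and $Q(\tilde f)\leq 2b\,Q(f)$. The proof is complete by (Q4).
\end{proof}

\section{Gadgets}
\label{gadgets}

\begin{defn}\label{gadget}
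Let $\Gamma$ be an alphabet. A \textit{gadget} of length $L$ and cost $c$ over $\Gamma$ consists of the following data.
\begin{enumerate}
\item A strategy of the defender for the single block $[L]$, with letters and targets in $\Gamma$. The words $g\in\Gamma^L$ that it can produce are called \textit{legal}.
\item A letter $\val(g)\in\Gamma$ and a set $J(g)\subseteq[L]$ for each legal word $g$. In every run producing $g$, the target must be $\val(g)$ and the position named last must belong to $J(g)$.
\item A randomized procedure, with finitely many possible coin sequences, which on every legal word $g$ always returns $(\val(g),J(g))$, reads all positions of $J(g)$, and reads at most $c$ letters on average.
\end{enumerate}
The alphabet $\Gamma$ \textit{admits the exponent} $\alpha$ if there are constants $m\geq2$ and $C$ such that, for every power $L$ of $m$, there is a gadget of length $L$ and cost $CL^\alpha$ over $\Gamma$.
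\end{defn}

\begin{lem}\label{substitution}
An outer gadget of length $m$ and cost $c$ and an inner gadget of length $L$ and cost $c'$ give rise to a gadget of length $mL$ and cost $cc'$.
\end{lem}

\begin{proof}
Compose the strategies as in Proposition~\ref{compose}. A legal word is then of the form $g=(g^1,\dots,g^m)$, where the $g^i$ are legal for the inner gadget and $\bar g=(\val(g^1),\dots,\val(g^m))$ is legal for the outer gadget. Let
\[\val(g)=\val(\bar g),\qquad J(g)=\bigcup_{i\in J(\bar g)}\{i\}\times J(g^i).\]
The last position is the last position of the last subword, so it belongs to $J(g)$. Run the outer procedure, and answer each of its queries by a call to the inner procedure with fresh coins. Each call has expected cost at most $c'$, whatever happened before.
\end{proof}

The first example is the NAND tree with a third letter.

\begin{prop}\label{three}
The alphabet $\mathbb Z/3$ admits the exponent $\log_2 1.6<0.6781$.
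\end{prop}

\begin{proof}
For $\delta\in\mathbb Z/3$, consider the following gadget of length $2$. The position named first receives $\delta$ and the other one receives the target $y$. Let $\val=y$. Let $J$ consist of both positions if $y=\delta$, and of the position holding $y$ otherwise. The procedure reads a random position, and reads the other one only if it has seen $\delta$.

Apply Lemma~\ref{substitution} repeatedly, with $\delta=h \bmod 3$ for the $h$-th outer gadget. Let $c_h(y)$ be the largest expected cost on a legal word of length $2^h$ and value $y$. One has $c_0(y)=1$ and, for $\delta=h\bmod 3$,
\[c_h(\delta)\leq 2c_{h-1}(\delta),\qquad c_h(y)\leq c_{h-1}(y)+\tfrac12c_{h-1}(\delta)\quad\text{for } y\neq\delta.\]
Thus the vector $v_h=(c_h(h+1),c_h(h+2),c_h(h+3))$ satisfies $v_h\leq\Theta v_{h-1}$ coordinatewise, where $\Theta(a_1,a_2,a_3)=(a_2+a_1/2,\ a_3+a_1/2,\ 2a_1)$. For $v=(1,\,1.1,\,1.25)$, one has $v_0\leq v$ and $\Theta v=(1.6,\,1.75,\,2)\leq1.6\,v$. We obtain $v_h\leq 1.6^h\,v$.
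\end{proof}

With more letters, each answer can list the positions which are still unread. The difficulty is that the last letter is arbitrary and may look like such a list.

\begin{prop}\label{subsets}
Let $m\geq 2$ and let $\Gamma_m$ be the set of subsets of $[m]$. There is a gadget of length $m$ and cost $2H_m+2$ over $\Gamma_m$. Consequently, $\Gamma_m$ admits the exponent $\log(2H_m+2)/\log m$.
\end{prop}

\begin{proof}
Let $e$ be the position named last and $p$ the position named just before. The position $e$ receives the target $y$. Any other position $i$ receives the set of positions not named before $i$. Therefore:
\begin{equation}\label{sincere}
\text{for $i\neq e$, the set $g_i$ contains $i$, $p$ and $e$, and omits all positions named before $i$.}
\end{equation}
Let $\val=y$. Let $J=\{e,p\}$ if $y=\{e,p\}$, and $J=\{e\}$ otherwise. The procedure below sees only the word and always returns this pair, which proves that the pair depends only on the word.

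Start from $P=[m]$. As long as $P$ has an unread element, read a uniformly random unread $i\in P$. If $i\notin g_i$, then $i=e$ and $y\neq\{e,p\}$: return $(g_i,\{i\})$. Otherwise replace $P$ by $P\cap g_i$.

Suppose that this loop ends without returning. By \eqref{sincere} and by the test $i\in g_i$, the set $P$ still contains $e$. All its elements have been read, so by \eqref{sincere} it contains at most one other position. If $y=\{e,p\}$, then $P=\{e,p\}$ and both letters are equal to $P$. There are three cases.
\begin{itemize}
\item If $P=\{i\}$, then $i=e$ and $y\neq\{e,p\}$. Return $(g_i,\{i\})$.
\item If $P=\{i,j\}$ and $g_i=g_j=P$, then the element of $P$ other than $e$ has a letter of size $2$, so it is $p$. Return $(P,P)$.
\item Otherwise $P=\{e,q\}$ with $q\neq e$, and $y\neq\{e,p\}$. Both $g_e$ and $g_q$ contain $P$. For each $i\in P$ such that $g_i\neq P$, read one position of $g_i\setminus P$. These new letters contain $e$. If one of them omits an element of $P$, then this element is $q$. If none does, then $g_q=P$, because a position of $g_q\setminus P$ is named after $q$ and its letter omits $q$. The position $e$ is then the element of $P$ whose letter is not $P$. In both situations $e$ is identified. Return $(g_e,\{e\})$.
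\end{itemize}

It remains to bound the cost. Consider a process which picks a uniformly random element of a linearly ordered set of size $u$, deletes it together with all earlier elements, and starts again. The expected number $T(u)$ of steps satisfies $T(0)=0$ and $T(u)=1+\frac1u\sum_{v<u}T(v)$, hence $T(u)=H_u$. Up to and including the reading of $e$, the loop performs this process on $[m]$, ordered by naming time. Afterwards, it performs it on a subset of $[m]$. At most two letters are read after the loop. The last assertion follows from Lemma~\ref{substitution}.
\end{proof}

\part{From partial functions to total functions}
\label{total}

\section{Hiding the seeds}
\label{selection}

\begin{nota}\label{parameters}
From now on, an alphabet $\Gamma$ is fixed and $n$ is a large integer. Let
\[\ell=\lceil\log_2n\rceil,\qquad \gamma=\lceil\log_2(|\Gamma|+1)\rceil,\qquad S=6\ell,\qquad M=\gamma n+1.\]
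The elements of $[M]$ are called \textit{seeds}.
\end{nota}

Let $N\leq n$. In this section, the input consists of $N$ \textit{cells}, each holding a record, and a query reads a whole record.

\begin{defn}
A \textit{record} has, for each $s\in[S+1]$, three fields $\lft_s,\rgt_s,\wit_s\in[N]$ and one field $\ent_s$, called an \textit{entry}. An entry is either \textit{blank}, or a \textit{name} $b\in[N]$, or a \textit{key} $(\sigma,\nu,o)\in[M]\times[N]\times[N]$. The \textit{$s$-th list with root} $o\in[N]$ is the sequence of cells defined by
\[o_1=o,\qquad o_{2j}=\lft_s(o_j),\qquad o_{2j+1}=\rgt_s(o_j).\]
\end{defn}

There are at most $2^\kappa$ records, for some integer $\kappa=O(\ell^2)$ independent of $N$. For $j\leq N$, the cell $o_j$ is found with at most $\ell$ queries.

\begin{defn}\label{defsel}
The function $\Sel$ is defined on all families of $N$ records by the following stages. Stage $s$ is given a size $\nu$ and a root, which are $N$ and $1$ for $s=1$. Let $(o_j)$ be the $s$-th list with this root.

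If $\nu<8$, then $\Sel$ returns the seeds collected so far and the set $X=\{o_1,\dots,o_\nu\}$. If $\nu\geq8$ and $s=S+1$, then $\Sel$ fails. Otherwise let $\mu=\lfloor\sqrt{\nu/2}\rfloor\geq2$. Form the \textit{table} with $\mu$ columns and $2\mu$ rows whose entry in column $a$ and row $r$ is $\ent_s(o_{2\mu(a-1)+r})$. A column $b$ is \textit{winning} if:
\begin{enumerate}[label=(W\arabic*)]
\item It contains no name.
\item It contains a key. Let $(\sigma,\nu',o')$ be its first key, and let $(o'_j)$ be the $(s+1)$-th list with root $o'$.
\item For every column $a\neq b$, the number $r=\wit_{s+1}(o'_a)$ is at most $2\mu$, and the entry in column $a$ and row $r$ is the name $b$.
\end{enumerate}
By (W1) and (W3), at most one column is winning. If there is none, then $\Sel$ fails. Otherwise the seed $\sigma$ is collected, and stage $s+1$ is given the size $\nu'$ and the root $o'$.
\end{defn}

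Consider the following \textit{closing game}. All cells are initially open, and an opponent closes them one at a time. The defender must fix the record of a cell when it is closed. Just after doing so, the defender may request a seed, which the opponent then supplies.

\begin{prop}\label{closing}
The defender has a strategy such that $\Sel$ does not fail and returns the supplied seeds together with a set $X$, and such that every cell outside $X$ is closed before one of the requests.
\end{prop}

\begin{proof}
The defender follows the stages of Definition~\ref{defsel}. It reserves values for some fields of the open cells and uses them when these cells are closed. The fields for which nothing is specified are filled arbitrarily.

At the beginning of stage $s$, the defender enumerates the open cells as $o_1,\dots,o_\nu$, with $o_1=1$ if $s=1$. It reserves their fields $\lft_s$ and $\rgt_s$ so that the $s$-th list with root $o_1$ begins with this enumeration. If $\nu<8$, there is nothing more to do, and $X$ is the set of these cells.

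Suppose that $\nu\geq 8$. The $j$-th cell to be closed in a given column of the table receives a blank entry if $j\leq\mu$, and the name $j-\mu$ if $j>\mu$. The stage ends as soon as $\mu-1$ columns have at least $\mu$ closed cells each. Let $b$ be the remaining column. Its closed cells are blank, and at least $\mu+1$ of its cells are open.

The defender then requests a seed $\sigma$ and enumerates all the open cells as $o'_1,\dots,o'_{\nu'}$ for the next stage. Note that $\nu'>\mu$. Let $a\neq b$ be a column. If at least $\mu+b$ of its cells are closed, then one of them holds the name $b$. If not, it has an open cell since $\mu+b\leq2\mu$, and the defender reserves the name $b$ for this cell. In both cases, the row of this cell is reserved as the value of $\wit_{s+1}(o'_a)$. The key $(\sigma,\nu',o'_1)$ is reserved for one open cell of column $b$, and a blank entry for all other open cells of the table. The column $b$ is then winning, whatever happens later.

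At least $\mu(\mu-1)$ cells are closed during the stage, and $\nu<2(\mu+1)^2$. Since $\mu\geq2$, we obtain $\nu'\leq\frac89\nu$. As $(8/9)^6<1/2$, a size less than $8$ is reached at stage $S+1$ at the latest. Every cell outside $X$ is closed during an earlier stage, hence before the request which ends that stage.
\end{proof}

\begin{prop}\label{selrandom}
On every input, $\Sel$ can be computed without error with $O(\ell^4\sqrt N)$ expected queries.
\end{prop}

\begin{proof}
There are at most $S=O(\ell)$ tables, one has $\mu\leq\sqrt N$, and an entry of a table costs $O(\ell)$ queries. Testing whether a given column is winning costs $O(\mu\ell)$ queries. It therefore suffices to reduce the search to a single column by reading $O(\mu\ell^2)$ entries on average.

We maintain a set $\mathcal C$ of columns which contains the winning column if there is one. Initially $\mathcal C=[\mu]$. A round starts with $k=|\mathcal C|\geq 1$. In each column of $\mathcal C$, read $\lceil(4\mu/k)\ln(2k)\rceil$ independent random entries, and delete the column if a name is seen. If a column $a$ remains, read it entirely. If it has no name, then no other column is winning by (W3): test $a$ and stop. Otherwise, keep in $\mathcal C$ only the columns whose name occurs in column $a$, which is allowed by (W1) and (W3). If $\mathcal C$ becomes empty, there is no winning column.

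A column with more than $k/2$ names survives the sampling with probability at most $1/(2k)$. Hence, with probability at least $1/2$, the round either stops or leaves $|\mathcal C|\leq k/2$. The expected number of rounds is $O(\ell)$, and each round reads $O(\mu\ell)$ entries.
\end{proof}

\begin{prop}\label{selquantum}
On every input, $\Sel$ can be computed with $N^{1/4}\ell^{O(1)}$ quantum queries and error at most $n^{-3}$.
\end{prop}

\begin{proof}
It suffices to treat one table with $\sqrt\mu\,\ell^{O(1)}$ queries and error at most $n^{-5}$. Conditions (W1)--(W3) can be checked for a given column, and its first key found, within this cost by (Q3). We may therefore suppose that there is a winning column $b$, and we only have to find it. All subroutines below are stopped after their stated number of queries, so the cost bound also holds when there is none.

Let $z(a)$ be the number of names in column $a$. For $k=2\mu,\mu,\mu/2,\dots$, as long as $k\geq1$, we pass from a column $a$ with $z(a)\leq k$ to a column with fewer than $k/2$ names. At the end we hold a column without names, which must be $b$.

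By (Q2), there is a test $T_k$, reading $O(\ell\sqrt{\mu/k})$ entries and with error $n^{-10}$, which accepts the columns with at most $k/4$ names and rejects those with at least $k/2$ names. If $T_k$ accepts $a$, keep $a$. Otherwise we may suppose that $k/4<z(a)\leq k$. Then $a\neq b$, so the name $b$ occurs in column $a$.

Consider the following procedure. Use (Q1) to sample a uniformly random row holding a name in column $a$, at a cost of $O(\sqrt{\mu/k})$ entries. Succeed if this name is a column accepted by $T_k$. The procedure succeeds with probability at least $1/(4k)$, because $z(b)=0$. It succeeds with a column having at least $k/2$ names with probability at most $n^{-10}$. Applying (Q1) to it $O(\ell)$ times gives a suitable column, except with probability $O(\ell kn^{-10})$, by reading $O(\ell^2\sqrt\mu)$ entries. There are $O(\ell)$ values of $k$, and the proof is complete.
\end{proof}

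\section{A total map with cheap outputs}
\label{level}

\begin{nota}\label{parameters2}
Let $\Sigma=\Gamma\times\{0,1\}$, and let
\[K=\kappa+7\ell+3,\qquad \lambda=\ell+\gamma K+1.\]
Both numbers are $O(\ell^2)$. In this section, a gadget over $\Gamma$ of cost $c$ and of length $L$ is fixed, with $K<L\leq n$. Let $d=2c\lambda S$.
\end{nota}

The additional bits of a block of $L$ letters will encode a record. The defender must be able to choose the record when only $K$ of these bits are free, and must keep the last one free afterwards.

\begin{lem}\label{code}
There is a map $\rec:\{0,1\}^L\to\{0,1\}^\kappa$ with the following property. For every subcube of dimension $K$ and every $w\in\{0,1\}^\kappa$, the subcube contains a point $b^*$ such that $\rec(b)=w$ for all $b\in\{0,1\}^L$ at Hamming distance at most $1$ from $b^*$.
\end{lem}

\begin{proof}
Mark each point of $\{0,1\}^L$ independently with probability $L^{-2}$, and give it an independent uniform label in $\{0,1\}^\kappa$. A marked point is \textit{isolated} if no other marked point is within distance $2$. The balls of radius $1$ around the isolated points are disjoint. Let $\rec$ be equal on each of them to the label of the center, and arbitrary elsewhere.

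A given point has $L(L+1)/2$ other points within distance $2$. It is therefore isolated with label $w$ with probability at least $1/(4L^22^\kappa)$. A subcube of dimension $K$ contains at least $2^K/(K+1)^4\geq2^K/L^4$ points at mutual distance at least $5$, by a greedy choice, and the corresponding events are independent. Since $2^{K-\kappa}\geq8L^7$, the probability that none of them occurs is at most
\[\exp\big(-2^{K-\kappa}/(4L^6)\big)\leq e^{-2L}.\]
There are at most $3^L2^\kappa\leq 6^L<e^{2L}$ pairs made of a subcube and a label, so a suitable choice exists.
\end{proof}

\begin{defn}
A \textit{decoder} is the deterministic procedure obtained by fixing the coins of the procedure of the gadget. It is made to fail if it tries to read more than $2c$ letters. On a word which is not legal, it also fails if an instruction cannot be carried out or if it returns a set containing an unread position.
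\end{defn}

On a legal word $g$, a decoder which does not fail returns $(\val(g),J(g))$. By Markov's inequality, a random decoder fails on $g$ with probability at most $1/2$.

Let $N\geq1$ be such that $NL\leq n$. A \textit{partial word} is an element $\rho\in(\Gamma\cup\{*\})^{[N]\times[L]}$. A list of decoders \textit{suits} $\rho$ if the following holds: for every block of $\rho$ with at most $K$ stars, and for every legal word obtained by filling in these stars, some decoder of the list does not fail.

\begin{lem}\label{seeds}
There are lists $\Omega_1,\dots,\Omega_M$ of $\lambda$ decoders each such that every partial word is suited by one of them.
\end{lem}

\begin{proof}
A list of $\lambda$ independent random decoders fails to suit a given partial word with probability at most $N|\Gamma|^K2^{-\lambda}\leq1/2$. There are at most $2^{\gamma n}$ partial words. Since $2^{\gamma n}2^{-M}<1$, a family of $M$ independent lists works with positive probability.
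\end{proof}

\begin{defn}\label{defF}
Write an element of $\Sigma^{[N]\times[L]}$ as $x=(g^u,b^u)_{u\in[N]}$, with $g^u\in\Gamma^L$ and $b^u\in\{0,1\}^L$. Using a fixed surjection from $\{0,1\}^\kappa$ onto the set of records, regard $\rec(b^u)$ as the record of the cell $u$. The total map
\[F_N:\Sigma^{[N]\times[L]}\longrightarrow\Sigma^{[N]}\]
is defined as follows. Fix a default letter of $\Sigma$. If $\Sel$ fails, all outputs are the default letter. Otherwise $\Sel$ returns seeds $\sigma_1,\dots,\sigma_s$ with $s\leq S$, and a set $X$. We try to attach a pair $(v,J)$ to each $u\in[N]$:
\begin{itemize}
\item If $u\in X$ and $g^u$ is legal, then $(v,J)=(\val(g^u),J(g^u))$.
\item If $u\notin X$, the decoders of $\Omega_{\sigma_1},\dots,\Omega_{\sigma_s}$ are run on $g^u$ in order, and $(v,J)$ is the result of the first one which does not fail.
\end{itemize}
If a pair is obtained, let $F_N(x)_u=(v,\bigoplus_{i\in J}b^u_i)$. Otherwise $F_N(x)_u$ is the default letter. The \textit{preamble} of $x$ consists of the value of $\Sel$ and of the outputs $F_N(x)_u$ for $u\in X$.
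\end{defn}

\begin{prop}\label{onelevel}
The map $F_N$ is controllable along the projection $[N]\times[L]\to[N]$. On every input:
\begin{enumerate}
\item The preamble can be computed without error with $O(L\ell^4\sqrt N)$ expected queries. It can also be computed with $LN^{1/4}\ell^{O(1)}$ quantum queries and error at most $n^{-3}$.
\item Once the preamble is known, each output of $F_N$ can be computed deterministically with at most $d$ queries.
\end{enumerate}
\end{prop}

\begin{proof}
A record costs $L$ queries and $|X|<8$, so (1) follows from Proposition~\ref{selrandom} and Proposition~\ref{selquantum}. For $u\notin X$, at most $\lambda S$ decoders are run and each reads at most $2c$ letters. These letters include the positions of $J$, and a query gives both components of a letter. This proves (2).

We now describe the strategy of the defender. In each block, the components in $\Gamma$ are chosen by the strategy of the gadget, with the first component of the target. Every $g^u$ is therefore legal, and $\val(g^u)$ is the first component of the target of the block $u$.

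The bits are chosen by simulating the closing game, the cell $u$ standing for the block $u$. The first $L-K$ positions named in a block receive the bit $0$, and the cell is closed immediately afterwards. The strategy of Proposition~\ref{closing} gives its record. Lemma~\ref{code} gives a point $b^*$ which encodes this record and agrees with the bits already chosen. The next $K-1$ positions of the block receive their bits from $b^*$. When the last position is named, the word $g^u$ is complete, and $J(g^u)$ contains this position. Its bit is chosen so that $\bigoplus_{i\in J(g^u)}b^u_i$ is the second component of the target. Since $b^u$ differs from $b^*$ in at most one position, $\rec(b^u)$ encodes the intended record.

Whenever the simulated strategy requests a seed, the defender supplies a seed $\sigma$ such that $\Omega_\sigma$ suits the current partial word, in which the positions not yet named are stars. Such a seed exists by Lemma~\ref{seeds}.

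By Proposition~\ref{closing}, $\Sel$ returns the supplied seeds and a set $X$ at the end of the run. Let $u\notin X$. The cell $u$ was closed before some request, so its block had at most $K$ stars when the corresponding seed $\sigma$ was chosen. The final word $g^u$ is a legal filling of these stars. Hence some decoder of $\Omega_\sigma$ does not fail on $g^u$, and all the decoders which do not fail return $(\val(g^u),J(g^u))$. For $u\in X$, this pair is used by definition. In both cases $F_N(x)_u$ is the target.
\end{proof}

\section{Evasive functions with small complexity}
\label{main}

\begin{thm}\label{transfer}
Suppose that $\Gamma$ admits the exponent $\alpha$, and let $\Sigma'$ be an alphabet with at least $2|\Gamma|$ letters. For all $n$, there is a total evasive function $f_n:(\Sigma')^n\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item In all cases, $R_0(f_n)\leq n^{\max(\alpha,1/2)+o(1)}$.
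\item If $\alpha<1/2$, then $R_0(f_n)\leq\sqrt n\,(\log n)^{O(1)}$.
\item If $\alpha<1/4$, then moreover $Q(f_n)\leq n^{1/4}(\log n)^{O(1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{compose}, composing with a surjection $\Sigma'\to\Sigma$ in each coordinate preserves controllability. It thus suffices to construct controllable functions over $\Sigma$. We may suppose that $n$ is large, a parity function being used for the other values.

Let $m$ and $C$ be as in Definition~\ref{gadget}. For a power $L$ of $m$, one has $d=2CL^\alpha\lambda S=O(\ell^3L^\alpha)$. We choose $L$ as follows. If $\alpha<1/4$, take the least power of $m$ such that $L>K$ and $d\leq L^{1/4}$. If $1/4\leq\alpha<1/2$, take the least one such that $L>K$ and $d\leq L^{1/2}$. In these two cases $L=\ell^{O(1)}$. If $\alpha\geq1/2$, take the least power of $m$ which is at least $2^{\sqrt\ell}$. In all cases $K<L\leq n$, so Section~\ref{level} applies.

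For $j\geq0$ with $L^j\leq n$, consider the composite
\[G_j=F_1\circ F_L\circ\dots\circ F_{L^{j-1}}:\Sigma^{L^j}\longrightarrow\Sigma,\]
where $G_0$ is the identity. It is controllable by Proposition~\ref{onelevel} and Proposition~\ref{compose}. To evaluate it, compute the preambles one after the other, starting with $F_{L^{j-1}}$. When the first $i-1$ preambles are known, each input letter of the $i$-th map is computed by a decision tree of depth at most $d^{i-1}$. The $i$-th map is $F_N$ with $N=L^{j-i}$. The expected number of queries is therefore at most
\[d^j+\sum_{i=1}^{j}O(L\ell^4)\,L^{(j-i)/2}\,d^{i-1}=O(L\ell^5)\,\max(d,\sqrt L)^j.\]
If $\alpha<1/2$, this is at most $\sqrt n\,\ell^{O(1)}$. If $\alpha\geq1/2$, then $j\leq\sqrt\ell$ and $L=n^{o(1)}$, and this is at most $L\,\ell^{O(\sqrt\ell)}n^\alpha=n^{\alpha+o(1)}$.

A decision tree of depth $t$ can be evaluated coherently with $2t$ quantum queries. If $\alpha<1/4$, the same scheme therefore evaluates $G_j$ with
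\[d^j+\sum_{i=1}^{j}L\,\ell^{O(1)}L^{(j-i)/4}\,d^{i-1}\leq n^{1/4}\ell^{O(1)}\]
quantum queries and error at most $\ell n^{-3}$.

Finally, write $n=\sum_ja_jL^j$ in base $L$. Partition the variables into $a_j$ groups of size $L^j$ for each $j$. Apply $G_j$ to each group of size $L^j$, and let $f_n$ be the parity of the second components of the results. The function $f_n$ is total. It is controllable, hence evasive, by Proposition~\ref{compose}. There are at most $L(\ell+1)$ groups. This factor is absorbed by each of the three bounds, and the total quantum error is less than $1/3$.
\end{proof}

\begin{cor}\label{six}
If $|\Sigma|\geq6$, there are total evasive functions $f_n:\Sigma^n\to\{0,1\}$ with $R_0(f_n)=O(n^{0.679})$.
\end{cor}

\begin{proof}
It is a consequence of Proposition~\ref{three} and Theorem~\ref{transfer}.
\end{proof}

\begin{cor}\label{large}
Let $\Sigma$ be a fixed alphabet. If $|\Sigma|\geq2^{257}$, the minimum of $R_0(f)$ over the total evasive functions $f:\Sigma^n\to\{0,1\}$ lies between $\sqrt n$ and $\sqrt n\,(\log n)^{O(1)}$. If $|\Sigma|\geq2^{2^{20}+1}$, the minimum of $Q(f)$ lies between $\Omega(n^{1/4})$ and $n^{1/4}(\log n)^{O(1)}$, and one function achieves both upper bounds.
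\end{cor}

\begin{proof}
The lower bounds are given by Proposition~\ref{lower}. One has $|\Gamma_m|=2^m$ and $2H_m+2\leq4+2\ln m$. For $m=2^8$, the latter number is less than $15.1<m^{1/2}$. For $m=2^{20}$, it is less than $31.8<m^{1/4}$. The proof is complete thanks to Proposition~\ref{subsets} and Theorem~\ref{transfer}.
\end{proof}

\end{document}
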